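\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{main3}{Main Theorem 3}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{re}[thm]{Result}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\em}{\end{remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{The Sharp Range of the Central Limit Theorem\\
for Gauss Periods over Finite Fields}
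\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a multiplicative subgroup of order $d$ that generates the finite
field $\F_q$. We ask how fast $d$ may grow if the Gauss periods of $H$ are to
be normally distributed in the limit. For prime $q$ and prime $d$, Kowalski
and Untrau showed that $d=o(\log q/\log\log q)$ suffices. We prove the central
limit theorem for all finite fields and all orders $d\to\infty$ with
$d=o((\log q/\log\log q)^2)$, and we show that this range is best possible in
every characteristic. Consequently, the weights of irreducible cyclic codes of
length $d$ are asymptotically normal if the dimension grows faster than
$\sqrt d\log d$, and this threshold is sharp. The proof rests on a new bound
for the number of solutions of a linear equation in $H$. Using entropy, we
show that an equation with many solutions would give rise to an equation with
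too many solutions in complex roots of unity.
\end{abstract}

\noindent
2020 Mathematics Subject Classification 11T22 (primary), 11T23, 60F05, 94B15
(secondary)

\section{Introduction and Definitions}

Throughout, $p$ is a prime, $q=p^f$, and $H=\langle g\rangle$ is a subgroup of
$\F_q^*$ of order $d$. We write $\Tr$ for the trace from $\F_q$ to $\F_p$ and
put $\psi(x)=\exp(2\pi i\Tr(x)/p)$. Logarithms are natural.

\begin{defi}
The \textbf{Gauss periods} of $H$ are the sums
$$\eta(t)=\sum_{h\in H}\psi(th),\qquad t\in\F_q.$$
We view $\eta(t)$ as a random variable, with $t$ uniformly distributed on
$\F_q$.
\end{defi}

The distribution of $\eta(t)$ does not change when $\F_q$ is replaced by its
subfield $\F_p(g)$. Unless stated otherwise, we therefore assume that $H$
\textbf{generates} $\F_q$, that is, $f=\ord_d(p)$.

\medskip

If $d$ is fixed and $q$ runs through primes, the periods are distributed in
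the limit like the values of a Laurent polynomial on a torus. This goes back
to Myerson \cite{mye} and to Duke, Garcia and Lutz \cite{dgl}. If $d$ grows,
one expects a normal law, and the problem is to find the range in which it
holds. Kowalski and Untrau \cite{ku} proved that $\eta(t)/\sqrt d$ tends to a
complex Gaussian when $q$ and $d$ are primes, $d\to\infty$ and
$$d=o\left(\frac{\log q}{\log\log q}\right).$$

The moments of $\eta(t)$ count additive relations among elements of $H$. The
usual way to control these relations is to transfer them to $\C$. If $q$ is
exponentially large in $d$, a norm estimate shows that every short relation in
$H$ also holds between the corresponding complex roots of unity; see Do Duc,
Leung and Schmidt \cite[Theorem 4.1]{dls}. For prime $d$, this argument ends
at $d\asymp\log q$, where relations without a complex counterpart can appear.
For instance, if $q=2^d-1$ is prime, then $H=\langle2\rangle$ carries the
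relation $1+1=2$. Stepanov's method applies to much larger subgroups, but the
bound $O(d^{2/3})$ of Garcia and Voloch \cite{gv} for the number of solutions
of $x+y=1$ is too weak even for the third moment, which requires $o(\sqrt d)$.

\medskip

We determine the range of the central limit theorem over finite fields. It is
the square of the range of Kowalski and Untrau. By a standard complex Gaussian
we mean a variable whose real and imaginary parts are independent centred
Gaussians of variance $1/2$.

\begin{main1}
Consider a sequence of pairs $(\F_q,H)$ such that $H$ generates $\F_q$,
$d\to\infty$ and
\begin{equation}\label{range}
d=o\left(\Big(\frac{\log q}{\log\log q}\Big)^2\right).
\end{equation}
Then $\eta(t)/\sqrt d$ converges in distribution to a standard real Gaussian
if $-1\in H$ throughout the sequence, and to a standard complex Gaussian if
$-1\notin H$ throughout the sequence.
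\end{main1}

The $o$ in (\ref{range}) cannot be replaced by any positive constant.

\begin{main2}
For every prime $p$ and every $\varepsilon>0$, there is a sequence of pairs
$(\F_q,H)$ of characteristic $p$ such that $H$ generates $\F_q$,
$d\to\infty$,
$$d\le\varepsilon\Big(\frac{\log q}{\log\log q}\Big)^2,$$
and $\eta(t)/\sqrt d$ converges in distribution to a normalized Poisson
variable.
\end{main2}

The fields in Main Theorem 2 are not prime fields. For prime fields alone,
Main Theorem 1 squares the known range and removes the assumption that $d$ is
prime, but we do not claim that it is optimal there.

\medskip

Main Theorem 1 will be deduced from a bound for linear equations. For
$a=(a_1,\dots,a_n)\in(\F_q^*)^n$, consider
\begin{equation}\label{lin}
a_1x_1+\cdots+a_nx_n=0,\qquad x_1,\dots,x_n\in H.
\end{equation}
A solution is \textbf{nondegenerate} if no nonempty proper subsum of the left
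side is zero. Let $N(a)$ be the number of nondegenerate solutions. Since
solutions can be multiplied by elements of $H$, exactly $N(a)/d$ of them have
a given value in a given coordinate.

\begin{main3}
For every $n\ge3$, there is a constant $C_n$ such that
$$N(a)\le C_n\,d\left(1+\frac{d\log d}{\log q}\right)^{n-2}$$
whenever $H$ generates $\F_q$ and $a\in(\F_q^*)^n$.
\end{main3}

The proof studies a random walk on $\F_q$ whose steps are the terms of such an
equation. If there are many solutions, the walk has small entropy, so it cannot
equidistribute in a large field. It then has a large Fourier coefficient, and
this coefficient provides a lift of all solutions to $\C$ at once.

\medskip

Some more notation is needed. We write $\|x\|$ for the distance from $x$ to
the nearest integer, $\Ent$ for Shannon entropy, and $\TV(U,V)$ for the total
variation distance between the laws of $U$ and $V$. The Poisson and binomial
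laws are denoted by $\Poi(\lambda)$ and $\Bin(B,\theta)$. For nonnegative
measures $\mu,\nu$ on a finite set, we put
$$D(\mu\,|\,\nu)=\sum_x\mu(x)\log\frac{\mu(x)}{\nu(x)}.$$

\section{Lifting Equations to Roots of Unity}

Over $\C$, the following theorem of Evertse \cite{eve} is available.

\begin{re}\label{evertse}
Let $m\ge2$ and let $z_1,\dots,z_m$ be nonzero complex numbers. There are at
most $m^{3m^2}$ tuples $(\xi_1,\dots,\xi_m)$ of roots of unity such that
$\xi_m=1$, $\sum z_i\xi_i=0$, and no nonempty proper subsum vanishes.
\end{re}

The next proposition produces a lift from an additive character that is close
to $1$ on all terms of the equation.

\begin{prop}\label{lift}
Let $m\ge2$ and $b\in(\F_q^*)^m$. Suppose there is $t\in\F_q^*$ with
$$\|\Tr(tb_ih)/p\|<1/m\quad\text{for all } 1\le i\le m \text{ and } h\in H.$$
Then $N(b)\le m^{3m^2}d$.
\end{prop}

\begin{proof}
For $j\in\Z/d\Z$, choose an integer $y_i(j)$ with
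$y_i(j)\equiv\Tr(tb_ig^j)\pmod p$ and $|y_i(j)|<p/m$. Let $\zeta$ be a complex
primitive $d$th root of unity, and set
$$z_i=\sum_{j\in\Z/d\Z}y_i(j)\zeta^{-j}.$$
As $g$ is a root of the $d$th cyclotomic polynomial, there is a ring
homomorphism $\phi:\Z[\zeta]\to\F_q$ with $\phi(\zeta)=g$. Since $H$ generates
$\F_q$, we have $g^{p^l-1}\ne1$ for $0<l<f$. Therefore
\begin{equation}\label{reduction}
\phi(z_i)=\sum_{l=0}^{f-1}(tb_i)^{p^l}\sum_{j\in\Z/d\Z}g^{j(p^l-1)}
=dt\,b_i .
\end{equation}
Here $dt\neq0$ in $\F_q$. In particular, $z_i\neq 0$.

Let $(g^{e_1},\dots,g^{e_m})$ be a nondegenerate solution of $\sum b_ix_i=0$.
For each $j$, the integer $\sum_iy_i(j+e_i)$ is divisible by $p$ and has
absolute value less than $p$, so it is zero. Multiplying by $\zeta^{-j}$ and
summing over $j$ gives
$$\sum_{i=1}^m z_i\zeta^{e_i}=0.$$
By (\ref{reduction}), a vanishing subsum here yields a vanishing subsum of
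$\sum b_ig^{e_i}$. Thus Result \ref{evertse} applies to the solutions with
$x_m=1$, and $N(b)/d\le m^{3m^2}$.
\end{proof}

\begin{cor}\label{separation}
Suppose that $N(b)>m^{3m^2}d$. Then the following hold.
\begin{itemize}
\item[(a)] For every $t\in\F_q^*$, there are $i$ and $h\in H$ with
$1-\operatorname{Re}\psi(tb_ih)\ge8/m^2$.
\item[(b)] $\log q\le m^2d$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Proposition \ref{lift} and the inequality
$1-\cos2\pi x\ge8\|x\|^2$. For (b), divide $\mathbb{R}/\Z$ into $m$ half-open
arcs of length $1/m$. For each $t\in\F_q$, record the arcs containing the $md$
points $\Tr(tb_ih)/p$. If two elements had the same record, their difference
would satisfy the hypothesis of Proposition \ref{lift}. Hence $q\le m^{md}$.
\end{proof}

\section{Bounds on the Entropy of Random Sums}

We use four standard facts. Part (a) is the inequality of Kaimanovich and
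Vershik \cite{kv}. For the others, see \cite{ct}; part (d) is the log sum
inequality.

\begin{re}\label{entropy}
\begin{itemize}
\item[(a)] If $U,V,W$ are independent random elements of a finite abelian
group, then
$$\Ent(U+V+W)-\Ent(U+V)\le\Ent(U+W)-\Ent(U).$$
\item[(b)] An integer valued random variable of variance $\sigma^2$ has
entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$.
\item[(c)] If $P_1,\dots,P_w$ and $Q$ are probability measures and
$\bar P=\frac1w\sum P_\omega$, then
$$\Ent(\bar P)-\frac1w\sum_\omega\Ent(P_\omega)
\le\frac1w\sum_\omega D(P_\omega\,|\,Q).$$
\item[(d)] $D(\mu\,|\,\nu)$ does not increase when $\mu$ and $\nu$ are
replaced by their images under the same map.
\end{itemize}
\end{re}

\begin{lem}\label{poisson}
For $\lambda\ge1$, we have $\Ent(\Poi(\lambda))\le2\lambda$ and
$$\Ent(\Poi(2\lambda))-\Ent(\Poi(\lambda))\le2.$$
\end{lem}

\begin{proof}
The first bound follows from Result \ref{entropy} (b). By Fourier inversion,
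each atom of $\Poi(\lambda)$ has mass at most
$$\int_{-1/2}^{1/2}e^{-\lambda(1-\cos2\pi x)}\,dx
\le\int_{-\infty}^{\infty}e^{-8\lambda x^2}\,dx\le\lambda^{-1/2}.$$
So $\Ent(\Poi(\lambda))\ge\frac12\log\lambda$. By Result \ref{entropy} (b)
again, the difference in question is at most
$\frac12\log(2\pi e\cdot\frac{25}{12})<2$.
\end{proof}

In the remainder of this section, $(v_\omega)_{\omega\in\Omega}$ is a family
of $w\ge2$ elements of a finite abelian group, not necessarily distinct. Let
$\rho>0$ satisfy $s:=\rho w\ge1$. For a positive integer $L$, define
\begin{equation}\label{walk}
Y_L=\sum_{\omega\in\Omega}K_\omega v_\omega,
\end{equation}
where the $K_\omega$ are independent with law $\Poi(L\rho)$. A \textbf{step}
is the element $v_\omega$ for a uniformly random $\omega$. Thus $Y_L$ has the
law of a sum of $\Poi(Ls)$ independent steps, and also that of a sum of $L$
independent copies of $Y_1$. We consider the condition
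\begin{equation}\label{overlap}
\TV(Y_1+v_\omega,Y_1)\le\tfrac12\quad\text{for all }\omega\in\Omega.
\end{equation}
Under this condition, further steps add little entropy. The proof begins with
the decomposition used in Mineka's coupling \cite{min}.

\begin{lem}\label{onestep}
Assume (\ref{overlap}). Let $\xi$ be a step independent of $Y_L$, and put
$\delta_L=\Ent(Y_L+\xi)-\Ent(Y_L)$. Then
$$\delta_L\le\frac9{L+1}+\Big(\frac34\Big)^L\log\big(w(L+2)\big).$$
\end{lem}

\begin{proof}
Let $P$ and $P_\omega$ be the laws of $Y_L$ and $Y_L+v_\omega$. The average
$\bar P$ of the $P_\omega$ is the law of $Y_L+\xi$. Put $\epsilon=1/(L+2)$. We
apply Result \ref{entropy} (c) with $Q=(1-\epsilon)P+\epsilon\bar P$. As
$\bar P\ge P_\omega/w$, we get $\delta_L\le\max_\omega D_\omega$, where
$$D_\omega=D\Big(P_\omega\,\Big|\,(1-\epsilon)P+\frac\epsilon wP_\omega\Big).$$

Fix $\omega$, write $v=v_\omega$, and let $\mu$ be the law of $Y_1$. By
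(\ref{overlap}), the measure $z\mapsto\min\{\mu(z),\mu(z+v)\}$ has mass at
least $1/2$. Scale it down to a measure $\nu$ of mass exactly $1/2$. Then
$$\tfrac12\big(\nu(z)+\nu(z-v)\big)\le\mu(z)\quad\text{for all }z.$$
So $Y_1$ can be sampled in such a way that, with probability $1/2$, it is the
sum of an element with law $2\nu$ and of $v$ times an independent fair bit.
Adding $L$ independent copies, we may write
$$Y_L=W+Uv,$$
where, for some variable $B$ with law $\Bin(L,\frac12)$, the conditional law
of $U$ given $(W,B)$ is $\Bin(B,\frac12)$.

The measures $P$ and $P_\omega$ are the images of the laws of $(W,B,U)$ and
$(W,B,U+1)$ under the same map. Put $\beta_i=2^{-B}\binom Bi$, and note that
$\beta_i/\beta_{i+1}=(i+1)/(B-i)$ for $i<B$. Result \ref{entropy} (d) gives
$$D_\omega\le-\log(1-\epsilon)
+\E\left(\sum_{i=0}^{B-1}\beta_i\log\frac{i+1}{B-i}
+2^{-B}\log\frac w\epsilon\right).$$
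Using $\beta_i=\beta_{B-i}$, we find
$$\sum_{i=0}^{B-1}\beta_i\log\frac{i+1}{B-i}
\le\sum_{i=1}^B\beta_i\log\frac{i+1}i
\le2\sum_{i=0}^B\frac{\beta_i}{i+1}\le\frac4{B+1}.$$
The lemma follows, since $-\log(1-\epsilon)\le1/(L+1)$,
$\E(B+1)^{-1}\le2/(L+1)$ and $\E\,2^{-B}=(3/4)^L$.
\end{proof}

\begin{thm}\label{entropybound}
There is an absolute constant $C$ such that (\ref{overlap}) implies
$$\Ent(Y_{2^r})\le Cs(\log w+r)\quad\text{for all integers }r\ge0.$$
\end{thm}

\begin{proof}
The element $Y_1$ is determined by its number of steps and their indices. By
Lemma \ref{poisson}, we have $\Ent(Y_1)\le2s+s\log w$.

Let $T_0$ and $T$ be independent with law $\Poi(Ls)$. Realize $Y_L$ as a sum
of $T_0$ steps, and obtain $Y_{2L}$ by adding $T$ further steps. Applying
Result \ref{entropy} (a) once for each of the further steps gives
$$\Ent(Y_{2L}\mid T)\le\Ent(Y_L)+Ls\,\delta_L.$$
Given $T_0+T$, the variables $T$ and $Y_{2L}$ are independent. Hence their
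mutual information is at most that of $T$ and $T_0+T$. In other words,
$$\Ent(Y_{2L})-\Ent(Y_{2L}\mid T)\le\Ent(T_0+T)-\Ent(T_0)\le2,$$
where we used Lemma \ref{poisson}. Lemma \ref{onestep} now yields
$$\Ent(Y_{2L})-\Ent(Y_L)\le2+9s+sL\Big(\frac34\Big)^L\log\big(w(L+2)\big).$$
We sum this over $L=1,2,4,\dots,2^{r-1}$. The last terms contribute
$O(s\log w)$ in total, and the others at most $11sr$.
\end{proof}

\section{Upper Bounds for the Number of Solutions}

In this section, we prove Main Theorem 3. We first replace the given equation
by one whose solutions are well spread, and then verify (\ref{overlap}) by
planting a random solution in the walk. Passing to a spread family is familiar
from the sunflower problem \cite{alwz}, and planting is combined with a second
moment estimate for such families in \cite{mnsz}.

\begin{defi}
Let $M>0$, $m\ge3$ and $b\in(\F_q^*)^m$ with $N(b)>0$. Let $x$ be a uniformly
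random nondegenerate solution of $\sum b_ix_i=0$. We call $b$
\textbf{$M$-spread} if
$$\Pr(x_j=h_j\text{ for all }j\in J\mid x_i=h_i)\le M^{-|J|}$$
for every index $i$, every $J\subseteq\{1,\dots,m\}\setminus\{i\}$ with
$|J|\le m-2$, and all choices of $h_i,h_j\in H$.
\end{defi}

\begin{lem}\label{spread}
Let $n\ge 3$, $a\in(\F_q^*)^n$ and $M>0$. If $N(a)>dM^{n-2}$, then there are
$m$ with $3\le m\le n$ and an $M$-spread $b\in(\F_q^*)^m$ with
$N(b)>dM^{m-2}$.
\end{lem}

\begin{proof}
Let $m\ge2$ be minimal such that $N(b)>dM^{m-2}$ for some $b\in(\F_q^*)^m$. An
equation with two terms has at most $d$ solutions, so $3\le m\le n$.

Take $i$ and $J\ne\emptyset$ as in the definition, and put $I=J\cup\{i\}$. We
count the nondegenerate solutions with $x_j=h_j$ for all $j\in I$, and may
assume that there is one. Since $|I|<m$, the element
$b_0=\sum_{j\in I}b_jh_j$ is nonzero. The tuple
$b'=(b_0,(b_j)_{j\notin I})$ has length $m-|J|$, which lies between $2$ and
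$m-1$. The map $x\mapsto(1,(x_j)_{j\notin I})$ sends the solutions being
counted injectively to nondegenerate solutions for $b'$ with first coordinate
$1$. By the minimality of $m$, their number is at most
$$N(b')/d\le M^{m-|J|-2}.$$
As $N(b)/d>M^{m-2}$ nondegenerate solutions have $x_i=h_i$, the tuple $b$ is
$M$-spread.
\end{proof}

To an $M$-spread tuple $b$ of length $m$, we attach the random sums
(\ref{walk}) in the additive group of $\F_q$ given by
\begin{equation}\label{data}
\Omega=\{1,\dots,m\}\times\{\pm1\}\times H,\qquad
v_{(i,\sigma,h)}=\sigma b_ih,\qquad \rho=\frac{5m}M.
\end{equation}
The two signs count as distinct indices even if $p=2$, so $w=2md$.

\begin{lem}\label{plant}
If $b$ is $M$-spread, then the data (\ref{data}) satisfy (\ref{overlap}).
\end{lem}

\begin{proof}
Write $Y=Y_1=\sum K_\omega v_\omega$. Since $\TV(Y-v,Y)=\TV(Y+v,Y)$, it is
enough to treat $v=b_ih$. Let $x$ be a uniformly random nondegenerate solution
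with $x_i=h$, independent of $(K_\omega)$. We claim that
\begin{equation}\label{planted}
\TV\Big(Y+\sigma\sum_{j\in J}b_jx_j,\;Y\Big)\le\frac14
\end{equation}
whenever $i\notin J$, $|J|\le m-2$ and $\sigma=\pm1$.

Increase $K_{(j,\sigma,x_j)}$ by one for each $j\in J$. If $K$ has law
$\Poi(\rho)$, then the law of $K+1$ has density $K/\rho$ with respect to that
of $K$. Hence the law of the modified family has density
$$\Lambda=\E_x\prod_{j\in J}\frac{K_{(j,\sigma,x_j)}}\rho$$
with respect to the law of $(K_\omega)$. Let $x'$ be an independent copy of
$x$. From $\E(K/\rho)=1$ and $\E(K/\rho)^2=1+1/\rho$, we obtain
\begin{align*}
\E\Lambda^2
&=\E_{x,x'}\prod_{j\in J}\Big(1+\frac{\mathbf 1_{x_j=x_j'}}\rho\Big)
=\sum_{J'\subseteq J}\rho^{-|J'|}\Pr(x_j=x'_j\text{ for all }j\in J')\\
&\le\Big(1+\frac1{\rho M}\Big)^{|J|}\le e^{1/5}<\frac54.
\end{align*}
The two families are thus at distance
$\frac12\E|\Lambda-1|\le\frac12(\E\Lambda^2-1)^{1/2}\le\frac14$, which proves
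(\ref{planted}).

Now choose $j\ne i$. We have
$$(Y+b_jx_j)+b_ih=Y-\sum_{l\ne i,j}b_lx_l.$$
As $m\ge3$, we can apply (\ref{planted}) both to $J=\{j\}$ and to
$J=\{1,\dots,m\}\setminus\{i,j\}$. So the left side is within distance $1/4$
of $Y+b_ih$, and the right side is within distance $1/4$ of $Y$.
\end{proof}

\begin{thm}\label{key}
There is an absolute constant $C'$ with the following property. If $n\ge3$,
$a\in(\F_q^*)^n$, $M\ge n^{3n^2}$ and $N(a)>dM^{n-2}$, then
$$M\le C'n^2\,\frac{d\log(nd)}{\log q}.$$
\end{thm}

\begin{proof}
Choose $m$ and $b$ by Lemma \ref{spread}, and define $Y_L$ by (\ref{data}).
The trivial bound $N(a)\le d^{n-1}$ gives $M\le d$. Hence
$s=10m^2d/M\ge1$ and $\rho\ge5m/d$. Let $L$ be the least power of $2$ with
$L\ge m^3d^2$. By Lemma \ref{plant} and Theorem \ref{entropybound},
\begin{equation}\label{upper}
\Ent(Y_L)=O\big(s\log(md)\big),
\end{equation}
with an absolute implied constant.

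Since $N(b)>dM\ge m^{3m^2}d$, Corollary \ref{separation} applies to $b$. Its
two parts show that, for every $t\ne0$,
\begin{align*}
|\E\,\psi(tY_L)|
&=\exp\Big(-L\rho\sum_{\omega}\big(1-\operatorname{Re}\psi(tv_\omega)\big)\Big)\\
&\le\exp(-8L\rho/m^2)\le\exp(-m^2d)\le1/q.
\end{align*}
By Fourier inversion, $Y_L$ takes each value with probability less than $2/q$.
Thus $\Ent(Y_L)\ge\log q-\log2$. Together with (\ref{upper}) and $s\ge1$, this
gives $\log q=O(s\log(md))$. Substituting $s=10m^2d/M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem 3]
The case $d=1$ is trivial. For $d\ge2$, put
$$M=n^{3n^2}+C'n^2\,\frac{d\log(nd)}{\log q}.$$
Theorem \ref{key} shows that $N(a)\le dM^{n-2}$. Finally, $\log(nd)/\log d$ is
bounded in terms of $n$.
\end{proof}

\begin{rmk}
For $n=3$ and fixed $p$, Main Theorem 3 also follows from the bounds for
linear locally decodable codes with two queries \cite{gkst,ds}. These control
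the dimension $f$, and so give no information on prime fields. The entropy
argument controls $\log q$ itself, for any number of terms.
\end{rmk}

\section{The Distribution of Gauss Periods}

We prove Main Theorem 1 in a stronger form, which also gives the joint
distribution of several periods.

\begin{thm}\label{joint}
Assume the hypotheses of Main Theorem 1, and fix $r\ge1$. For each pair
$(\F_q,H)$, let $c_1,\dots,c_r\in\F_q^*$ lie in distinct cosets of
$H\cup(-H)$. Then
$$\frac1{\sqrt d}\big(\eta(c_1t),\dots,\eta(c_rt)\big)$$
converges, in distribution and with all mixed moments, to a vector of
independent standard Gaussians. These are real if $-1\in H$ throughout, and
complex if $-1\notin H$ throughout.
\end{thm}

\begin{proof}
Condition (\ref{range}) implies $\log d\le2\log\log q$ eventually, and hence
$\sqrt d\log d=o(\log q)$. By Main Theorem 3, for each fixed $k\ge3$,
\begin{equation}\label{small}
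N(b)=o(d^{k/2})\quad\text{uniformly for }b\in(\F_q^*)^k.
\end{equation}
For $k=2$, we have $N(b)\le d$.

As $\overline{\eta(t)}=\eta(-t)$, a mixed moment of order $n$ in the
coordinates and their conjugates has the form
$$d^{-n/2}\,\E\prod_{l=1}^n\eta(a_lt),\qquad
a_l=\sigma_lc_{i_l},\quad\sigma_l=\pm1.$$
By orthogonality of characters, the expectation is the number of all solutions
of (\ref{lin}).

For each solution, the set $\{1,\dots,n\}$ can be partitioned into blocks that
are nondegenerate solutions of the corresponding shorter equations. Every
block has at least two elements. By (\ref{small}), a partition that contains a
block of size at least $3$ accounts for $o(d^{n/2})$ solutions.

The remaining partitions are perfect matchings. Call a matching admissible if
$-a_l/a_{l'}\in H$ for each of its pairs $\{l,l'\}$. An admissible matching
accounts for exactly $d^{n/2}$ solutions, and any other matching for none. The
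union of two distinct matchings is a graph with at most $n/2-1$ components, so
at most $d^{n/2-1}$ solutions belong to both. The moment is therefore $A+o(1)$,
where $A$ is the number of admissible matchings.

If $-1\in H$, the condition on a pair is $i_l=i_{l'}$. If $-1\notin H$, it is
$i_l=i_{l'}$ and $\sigma_l=-\sigma_{l'}$. By Wick's formula, $A$ is the
corresponding moment of independent standard real or complex Gaussians,
respectively. Gaussian laws are determined by their moments, so convergence in
distribution follows.
\end{proof}

\begin{rmk}\label{equivalent}
For $d\to\infty$, condition (\ref{range}) is equivalent to
$\sqrt d\log d=o(\log q)$. One implication was used above. For the other, note
that either $d\le\log q$ or $\log d\ge\log\log q$.
\end{rmk}

\section{The Case of Fixed Characteristic}

We now show that (\ref{range}) cannot be relaxed. The next theorem, with
$u=p$ and $\lambda_0=2/\varepsilon$, implies Main Theorem 2.

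\begin{thm}\label{example}
Let $u$ be a power of $p$ and let $\lambda_0>0$. There are
$\lambda\ge\lambda_0$ and a sequence of pairs $(\F_q,H)$ such that $H$
generates $\F_q$, $\F_u^*\subseteq H$, $d\to\infty$,
$$\Big(\frac{\log q}{\log\log q}\Big)^2\sim\lambda d,\qquad
\log q\sim\frac{\sqrt\lambda}2\,\sqrt d\log d,$$
and $\eta(t)/\sqrt d$ converges in distribution to
$(Z-\lambda)/\sqrt\lambda$, where $Z$ has law $\Poi(\lambda)$.
\end{thm}

\begin{proof}
Fix an odd prime $\ell\ne p$, and let $Q$ run through the powers of $u$ with
$Q\equiv1\pmod\ell$. Let $r$ be the least power of $\ell$ with
$r\ge\lambda_0Q$. Along a subsequence, $r/Q$ tends to some
$\lambda\in[\lambda_0,\ell\lambda_0]$.

Let $\gamma$ be a primitive element of $\F_Q$. Since $r$ is a power of an odd
prime dividing $Q-1$, the polynomial $X^r-\gamma$ is irreducible over $\F_Q$
\cite[Theorem 3.75]{ln}. Let $g$ be one of its roots and put $q=Q^r$. Then
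$1,g,\dots,g^{r-1}$ is a basis of $\F_q$ over $\F_Q$, and
$$H=\langle g\rangle=\bigcup_{i=0}^{r-1}g^i\F_Q^*,\qquad
d=r(Q-1)\sim\lambda Q^2.$$
The two asymptotic formulas follow from $\log q=r\log Q$.

Summing $\psi(th)$ over each coset of $\F_Q^*$ gives $\eta(t)=QZ_Q-r$, where
$Z_Q$ is the number of $i\in\{0,\dots,r-1\}$ with
$\Tr_{\F_q/\F_Q}(tg^i)=0$. These $r$ traces are independent and uniformly
distributed on $\F_Q$. Thus $Z_Q$ has law $\Bin(r,1/Q)$, which tends to
$\Poi(\lambda)$.
\end{proof}

\begin{rmk}
In these examples, the solutions inside single cosets of $\F_Q^*$ give
$N(1,\dots,1)\ge(1-o(1))rQ^{n-1}$, which has order $d^{n/2}$. This is also the
order of the bound in Main Theorem 3. That bound is therefore attained, up to
a constant factor, for every $n\ge3$.
\end{rmk}

Lastly, we turn to codes. Fix a prime power $u$. For $d$ coprime to $u$, let
$k=\ord_d(u)$ and $q=u^k$, and let $g\in\F_q^*$ have order $d$. The
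\textbf{irreducible cyclic code} of length $d$ and dimension $k$ over $\F_u$
consists of the words
$$c(t)=\big(\Tr_{\F_q/\F_u}(tg^j)\big)_{j=0}^{d-1},\qquad t\in\F_q.$$
Sidel'nikov showed that the weights of a binary code are close to normally
distributed when its dual distance is large; see \cite[Chapter 9]{ms}. The
following criterion involves only the length and the dimension.

\begin{cor}
Let $u$ be fixed. If $d\to\infty$ and $k/(\sqrt d\log d)\to\infty$, then
$$\frac{u\wt(c(t))-(u-1)d}{\sqrt{(u-1)\,d\,\gcd(d,u-1)}}$$
converges in distribution to a standard real Gaussian. For every constant $A$,
there is a sequence with $d\to\infty$ and $k\ge A\sqrt d\log d$ for which the
limit is not Gaussian.
\end{cor}

\begin{proof}
Put $e=\gcd(d,u-1)$. The group $H'=\langle g\rangle\F_u^*$ has order
$d(u-1)/e$, contains $-1$, and generates $\F_q$. Let $\eta'$ denote its Gauss
periods. Each element of $H'$ can be written as $yg^j$, with $y\in\F_u^*$ and
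$0\le j<d$, in exactly $e$ ways. Hence
$$u\wt(c(t))=ud-\sum_{j=0}^{d-1}\sum_{y\in\F_u}\psi(ytg^j)
=(u-1)d-e\,\eta'(t).$$
The quotient in the statement is thus $-\eta'(t)/\sqrt{|H'|}$. The first
assertion follows from Main Theorem 1 and Remark \ref{equivalent}. The second
follows from Theorem \ref{example} with $\lambda_0>(2A\log u)^2$.
\end{proof}

\end{document}
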